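# Minimax rates and a critical dimension for variable-bandwidth density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variable-bandwidth estimator puts a nonnegative kernel of mass 1/n at each observation and chooses only the widths. We determine the best convergence exponent of these estimators on the whole of ℝᵈ, for every Hölder smoothness, every dimension and every Lᵖ loss. In the supremum norm we find the exact rate. They attain the unrestricted minimax rate at every smoothness if and only if d ≤ 2+2/p. No ideal bandwidth law, such as Abramson's square root law, can do this. Our construction undersmooths and then chooses the bandwidths jointly so that they cancel the sampling noise.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $\mathbb R^d$. Let $K$ be a probability density and write $K_h=h^{-d}K(\cdot/h)$. The variable-bandwidth estimator of Breiman, Meisel and Purcell [5] is
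$$
f_{\mathbf h}(x)=\frac1n\sum_{i=1}^nK_{h_i}(x-X_i),\qquad \mathbf h\in(0,\infty)^n. \tag{1}
$$
It is always a probability density. Throughout, $\lambda=(\log n)/n$.

### Previous results

With a common bandwidth, the rate saturates at $n^{-2/(d+4)}$. Abramson [1] found that $h_i\propto f(X_i)^{-1/2}$ removes the leading bias term. McKay [17] obtained a version that integrates to one, and Jones, McKay and Hu [15] removed the next bias term.

The strongest rate theorems for (1) that I know are those of Giné and Sang [10]. They obtain the sup-norm rates $\lambda^{4/(8+d)}$ on $C^4(\mathbb R^d)$ and $\lambda^{6/13}$ on $C^6(\mathbb R)$, on bounded sets where $f$ is bounded away from zero. They leave open the extension of the second result to $d>1$. Nakarmi and Sang [18] proved a pointwise central limit theorem in the $C^4$ case.

On the whole space the square root law can fail (Terrell and Scott [20], Hall [11]). The modification of Hall, Hu and Marron [12] does not integrate to one, and the optimized bandwidth functions of Sain and Scott [19] retain second-order bias.

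Nonnegative estimators of high order can be obtained in other ways: by projection [9], or by moving or reweighting the observations [7, 13]. The question here is what the choice of bandwidths alone can achieve.

### Setting

Let $b$ be the largest integer strictly less than $\beta>0$. The class $\Sigma_\beta$ consists of the densities whose partial derivatives of order at most $b$ are bounded by $L$, and whose derivatives of order $b$ are $(\beta-b)$-Hölder with constant $L$. The subclass $\Sigma_\beta^e$ also requires $f(x)\le Le^{-|x|}$. For lower bounds, $L$ is sufficiently large in terms of $\beta,d$.

The classical lower bounds, valid for all estimators, are $\lambda^{\beta/(2\beta+d)}$ in sup-norm and $n^{-\beta/(2\beta+d)}$ in $L^p$. They already hold for compactly supported densities [3, 14].

We assume that $K$ is even and has weak derivatives up to order $d$. These derivatives, and $K$ itself, are bounded by $C_N(1+|x|)^{-N}$ for every $N$. For one lower bound (Lemma 5) we also assume that $K$ is unimodal on every line parallel to the first axis. The Gaussian kernel qualifies in every dimension, and the Epanechnikov kernel qualifies for $d=1$.

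Constants $c,C>0$ depend on the fixed parameters, but not on $n$ or on $f$ within a class. We take $n$ sufficiently large. Infima over $\hat{\mathbf h}$ range over all measurable functions of the sample.

### Results

**Theorem 1 (exact sup-norm rate).** For all $\beta>0$ and $d\ge1$,
$$
\inf_{\hat{\mathbf h}}\sup_{f\in\Sigma_\beta}\mathbb E\|f_{\hat{\mathbf h}}-f\|_{L^\infty(\mathbb R^d)}
\asymp\Big(\frac{\log n}{n}\Big)^{\min\{\frac{\beta}{2\beta+d},\,\frac2{d+2}\}}.
$$
One rule, which does not depend on $\beta$, attains this rate for every $\beta$.

Thus (1) is minimax at every smoothness when $d\le2$. When $d\ge3$ it is minimax exactly for $\beta\le2d/(d-2)$.

**Theorem 2 (all $L^p$ losses).** Let $K$ also be a Schwartz function, let $1\le p<\infty$, and put
$$
\gamma=\min\Big\{\frac2d,\ \frac{2+1/p}{d+2}\Big\}.
$$
For all $\beta,\varepsilon>0$,
$$
c\big(n^{-\frac\beta{2\beta+d}}+n^{-\gamma}\big)
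\le\inf_{\hat{\mathbf h}}\sup_{f\in\Sigma^e_\beta}\mathbb E\|f_{\hat{\mathbf h}}-f\|_p
\le C\big(n^{-\frac\beta{2\beta+d}}+n^{-\gamma+\varepsilon}\big).
$$

Since $\gamma\ge1/2$ is equivalent to $d\le2+2/p$, we obtain the following.

| Loss | Dimensions in which (1) is minimax at every smoothness |
|---|---|
| $L^1$ | $d\le4$ |
| $L^2$ | $d\le3$ |
| $L^\infty$ | $d\le2$ |

When $p<\infty$ and $\beta/(2\beta+d)\ge\gamma$, Theorem 2 determines the exponent but leaves a factor $n^{o(1)}$ undetermined.

The next theorem shows that the ideal estimators of the classical theory cannot reach these rates for $\beta>2$.

**Theorem 3 (every bandwidth law saturates).** Let $f$ be any bounded, compactly supported density. Suppose the pairs $(X_i,h_i)$ are i.i.d., with a joint law that may depend on $f$ and $n$. Then, for $1\le p\le\infty$,
$$
\mathbb E\|f_{\mathbf h}-f\|_p\ge c(f,K)\,n^{-2/(d+4)}.
$$

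In the local setting of Giné and Sang, neither smoothness nor dimension is an obstruction.

**Theorem 4 (away from the zeros).** For each $r>0$ and $d\ge1$ there is a rule $\hat{\mathbf h}$ such that, for every $\beta>0$,
$$
\sup_{f\in\Sigma_\beta}\Pr\Big\{\sup_{x:f(x)\ge r}|f_{\hat{\mathbf h}}(x)-f(x)|>C\lambda^{\beta/(2\beta+d)}\Big\}\le n^{-2}.
$$

## 2. Reduction to an approximation problem

The upper bounds come from showing that, for a typical sample, some choice of bandwidths approximates $f$ very well.

**Proposition A.** Let $f\in\Sigma_\beta$ and $\alpha=\min(\beta,2)$. With probability at least $1-n^{-2}$,
$$
\inf_{\mathbf h}\|f_{\mathbf h}-f\|_\infty\le C\epsilon_n,\qquad
\epsilon_n=\begin{cases}
\lambda^{1/2},&d<\alpha,\\
\lambda^{1/2}\log n,&d=\alpha,\\
\lambda^{\alpha/(\alpha+d)},&d>\alpha.
\end{cases}
$$

**Proposition B.** Let $K$ be Schwartz, $\beta>2$, $f\in\Sigma^e_\beta$ and $1\le p<\infty$. If $0<a<\min\{1/2,\ \gamma,\ \beta/(\beta+d)\}$, then
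$$
\mathbb E\inf_{\mathbf h}\|f_{\mathbf h}-f\|_p\le Cn^{-a}.
$$

To obtain an estimator we minimize the distance to a pilot $\tilde f$, as Doosti and Hall [7] do for weights and centres. Enumerate the positive rational vectors $\mathbf h$, and let $\hat{\mathbf h}$ be the first for which $\|f_{\mathbf h}-\tilde f\|_p$ is within $1/n$ of its infimum. This rule is measurable. Continuity in $\mathbf h$ and the triangle inequality give
$$
\|f_{\hat{\mathbf h}}-f\|_p\le2\|\tilde f-f\|_p+\inf_{\mathbf h}\|f_{\mathbf h}-f\|_p+1/n. \tag{2}
$$
The infimum in (2) is always at most $C$, as one sees by taking every $h_i=1$.

**Upper bound in Theorem 1.** Apply (2) and Proposition A with the adaptive pilot (5) below. For $\beta\le2$, $\epsilon_n$ is polynomially smaller than $\lambda^{\beta/(2\beta+d)}$. The same holds for all $\beta$ if $d\le2$. In the remaining cases $\epsilon_n=\lambda^{2/(d+2)}$.

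**Upper bound in Theorem 2.** As pilot, use a kernel estimator with a bounded, compactly supported kernel whose moments of orders $1,\dots,b$ vanish. At the point $x$ give it bandwidth $s(x)=(e^{-|x|}/n)^{1/(2\beta+d)}$, and set it to zero where $e^{-|x|}\le s(x)^\beta$. Elsewhere $ne^{-|x|}s(x)^d\ge1$. Taylor's formula and Rosenthal's inequality give $\mathbb E|\tilde f(x)-f(x)|^p\le Cs(x)^{\beta p}$ for all $x$. Hence $\mathbb E\|\tilde f-f\|_p\le Cn^{-\beta/(2\beta+d)}$.

For $\beta>2$, apply (2) and Proposition B. For $\beta\le2$, the bandwidths from Proposition A satisfy
$$
\|f_{\mathbf h}-f\|_1=2\int(f-f_{\mathbf h})_+\le2\int\min(C\epsilon_n,Le^{-|x|})\,dx\le C\epsilon_n\log^dn.
$$
The same bound holds in $L^p$ by interpolation, and it is negligible in (2).

## 3. Proof of Proposition A

Let $P$ be the law of $X_1$ and $P_n$ the empirical measure. For $s>0$ define
$$
\|g\|_{[s]}=\sum_{z\in\mathbb Z^d}\|g(s(z+\cdot))\|_{W^{d,\infty}([0,1]^d)}.
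$$
Suppose $\Gamma$ is $K$, $K-K_2$ or a Schwartz function, and $\mu$ is a signed measure of total variation at most one. The decay assumptions give
$$
\|\Gamma_s*\mu\|_{[s]}\le Cs^{-d}. \tag{3}
$$

**Lemma 1 (relative deviations).** Fix $I\subset\{1,\dots,n\}$, $s>0$ and $0<\theta\le1$. With probability at least $1-n^{-3}$, simultaneously for all $g$ with $\|g\|_{[s]}<\infty$,
$$
\Big|\sum_{i\in I}g_+(X_i)-|I|Pg_+\Big|\le\theta|I|Pg_++C\theta^{-1}\|g\|_{[s]}\log n.
$$
Here $P$ is arbitrary. It may be a subprobability measure, with missing observations contributing zero.

*Proof.* Rescale to $s=1$. By homogeneity and summation, it suffices to prove the inequality on every grid cube $Q$, for $g$ of norm at most one on $Q$.

First consider the cubes with $P(Q)\le1/n$. The probability that one of them contains $k$ or more observations is at most $\sum_Q(nP(Q))^k/k!\le n/k!$. Taking $k=\lceil C\log n\rceil$ deals with all these cubes.

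There are at most $n$ other cubes. Fix one. By the Kolmogorov–Tikhomirov bound [22, Theorem 2.7.1], the unit ball of $W^{d,\infty}(Q)$ has a sup-norm $2^{-k}$-net with at most $\exp(C2^k)$ elements. The same is then true of the positive parts $G=g_+$. Let $\pi_kG$ be the approximation from such a net, and set
$$
G_0=0,\qquad G_k=\max(G_{k-1},\ \pi_kG-2^{-k}).
$$
Then $G-2^{1-k}\le G_k\le G$. Thus $\Delta_k=G_k-G_{k-1}$ takes values in $[0,2^{2-k}]$, and there are at most $\exp(C2^k)$ possibilities for it.

Bernstein's inequality and $\sqrt{xy}\le\theta x+y/\theta$ show that, with probability at least $1-2e^{-u}$,
$$
\Big|\sum_{i\in I}\Delta_k(X_i)-|I|P\Delta_k\Big|\le\theta|I|P\Delta_k+C2^{-k}u/\theta.
$$
Take $u=C(2^k+\log n)$. A union bound covers all increments, all cubes and all $k\le k_*=\lceil\log_2n\rceil$. Sum over $k$, using $\sum\Delta_k\le G$ and $0\le G-G_{k_*}\le2/n$. ∎

If $P$ has density at most $L$ and $s^d\ge\lambda$, the choice $\theta=(\lambda/s^d)^{1/2}$ recovers the familiar bound
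$$
\|\Gamma_s*(P_n-P)\|_\infty\le\sigma(s):=C(\lambda/s^d)^{1/2}, \tag{4}
$$
with probability at least $1-n^{-3}$.

This gives a pilot by Lepski's method [16]. Let $V$ be a real Schwartz function whose Fourier transform equals one near the origin. Then $\|V_s*f-f\|_\infty\le C_\beta s^\beta$ on $\Sigma_\beta$. Among dyadic $s\in[\lambda^{1/d},1]$, let $\hat s$ be the largest such that $\|(V_s-V_{s'})*P_n\|_\infty\le4\sigma(s')$ for all $s'\le s$. Let $\tilde f$ be $V_{\hat s}*P_n$ truncated to $[0,L]$.

Let $s_*$ be the largest such dyadic scale with $C_\beta s_*^\beta\le\sigma(s_*)$. When (4) holds at all scales, $\hat s\ge s_*$ and the error is at most $6\sigma(s_*)$. So for every $\beta$,
$$
\Pr\{\|\tilde f-f\|_\infty>C\lambda^{\beta/(2\beta+d)}\}\le Cn^{-3}\log n. \tag{5}
$$

The next lemma uses the linear-algebraic rounding of Beck and Fiala [2] at successive scales. Related Carathéodory reductions are used for density estimation in [21].

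**Lemma 2 (rounding).** Given $s>0$, at most $n$ points $x_i$, and weights $w_i\in[0,1]$, there are $z_i\in\{0,1\}$ such that, for all $g$,
$$
\Big|\sum_i(z_i-w_i)g(x_i)\Big|\le C\|g\|_{[s]}\log n.
$$

*Proof.* Work in one unit cube, with $g$ of norm at most one. Let $D$ be the dimension of the space of polynomials of degree less than $d$. If a subcube contains more than $D$ fractional weights, some nonzero perturbation of them preserves all moments of degree less than $d$. Follow it until a weight reaches $0$ or $1$. By repetition, at most $D$ fractional weights remain in the subcube.

Do this in every dyadic subcube of side $2^{-k}$, for $k=k_*,k_*-1,\dots,0$. On such a subcube, $g$ is within $C2^{-kd}$ of a polynomial of degree less than $d$. The first stage therefore changes the sum by at most $Cn2^{-k_*d}\le C$. Each later stage changes at most $2^dD$ weights in each of $2^{kd}$ subcubes, so it too changes the sum by at most $C$. Round the last $D$ or fewer fractional weights arbitrarily. ∎

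The two lemmas show that a small block of observations can absorb the noise of a much larger set.

**Lemma 3 (absorption).** Let $\Gamma=K-K_2$, $s>0$ and $q>0$. Let $I,B$ be fixed disjoint index sets with $|B|\ge qn$. With probability at least $1-2n^{-3}$ there is $A\subset B$ such that
$$
\Big\|\frac1n\sum_{i\in I\cup A}\Gamma_s(\cdot-X_i)-\frac{|I|+|B|/2}{n}\,\Gamma_s*P\Big\|_\infty\le\frac{C\lambda}{qs^d}.
$$

*Proof.* First allow weights $w_i\in[0,1]$ on $B$ in place of the indicator of $A$. The resulting error functions form a compact convex subset of $C_0(\mathbb R^d)$. By Hahn–Banach, $n$ times its distance from zero equals
$$
\sup_{\|\mu\|\le1}\ \min_w\Big[\sum_Ig(X_i)+\sum_Bw_ig(X_i)-(|I|+|B|/2)Pg\Big],\qquad g=\Gamma_s*\mu.
$$
The minimum of the middle sum is $-\sum_Bg_-(X_i)$. Apply Lemma 1 to $\pm g$, on $I$ with $\theta=q/4$ and on $B$ with $\theta=1/4$. By (3), the minimized bracket is at most
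$$
\frac{|B|}4P|g|-\frac{3|B|}4Pg_--\frac{|B|}2Pg+\frac{C\log n}{qs^d}
=-\frac{|B|}4Pg_++\frac{C\log n}{qs^d}.
$$
This proves the bound for fractional weights. By Lemma 2 and (3), rounding adds at most $C\lambda s^{-d}$. ∎

**Completion of the proof.** Let $s_j=2^j\lambda^{1/(d+\alpha)}$, and choose $J$ with $1\le s_J<2$. Put
$$
q_j=\tfrac1{10}2^{-j(d+\alpha)/2}=\tfrac1{10}\lambda^{1/2}s_j^{-(d+\alpha)/2}.
$$
Since $\sum q_j<1/2$, there are disjoint index blocks $B_0,\dots,B_{J-1}$ with $|B_j|=\lceil q_jn\rceil\le2q_jn$. Let $I_0$ be the set of remaining indices, and let $I_j=I_0\cup B_0\cup\dots\cup B_{j-1}$.

With probability at least $1-n^{-2}$, Lemma 3 provides a set $A_j\subset B_j$ for each triple $(I_j,B_j,s_j)$. Give bandwidth $s_0$ to $I_0$, bandwidth $s_j$ to $A_j$, and bandwidth $s_{j+1}$ to $B_j\setminus A_j$. Then $\{i:h_i\le s_j\}=I_j\cup A_j$. Since $\Gamma_{s_j}=K_{s_j}-K_{s_{j+1}}$, telescoping gives
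$$
f_{\mathbf h}=K_{s_J}*P_n+\sum_{j<J}\frac1n\sum_{i\in I_j\cup A_j}\Gamma_{s_j}(\cdot-X_i).
$$
By (4) and Lemma 3, this is within $C\lambda^{1/2}+C\sum_j\lambda/(q_js_j^d)$ of
$$
K_{s_J}*f+\sum_{j<J}\frac{|I_j|+|B_j|/2}{n}\Gamma_{s_j}*f
=\frac{|I_0|}nK_{s_0}*f+\sum_{j<J}\frac{|B_j|}{2n}(K_{s_j}+K_{s_{j+1}})*f.
$$
Because $K$ is even, $\|K_s*f-f\|_\infty\le Cs^\alpha$. The last function is therefore within $C\sum_jq_js_j^\alpha$ of $f$. The total error is at most
$$
C\lambda^{1/2}\sum_{j\le J}s_j^{(\alpha-d)/2}\le C\epsilon_n.\qquad∎
$$

*Remark.* For $\beta\ge2$ the blocks and scales depend on neither $f$ nor $\beta$. One can minimize the distance to the pilot over the fractional weights, which is a convex problem, and then round each block by Lemma 2. Rounding costs $C\sum_j\lambda s_j^{-d}\le C\lambda^{2/(d+2)}$. So the rate in Theorem 1 is attained without a combinatorial search.

## 4. Proof of Proposition B

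Two changes are needed. The smallest bandwidth must depend on the local density, and rounding must be replaced by exact moment matching.

Write $A\lessapprox B$ for $A\le C(\log n)^CB$. Let $\omega(x)=(1+|x|)^{-d-1}$ and $\omega_h=h^{-d}\omega(\cdot/h)$.

### 4.1 Cubes adapted to the density

We localize in the manner of Fefferman and Phong [8]. On $\{f>0\}$ define
$$
\ell(x)=\min\Big\{f(x)^{1/\beta},\ \min_{2\le k\le b}\big(f(x)/|D^kf(x)|\big)^{1/k}\Big\}.
$$
Then $cf^{1/2}\le\ell\le f^{1/\beta}$.

The function $u\mapsto f(x+\ell(x)u)/f(x)$ has bounded derivatives of orders $2,\dots,b$ at zero and a bounded top Hölder seminorm. It is nonnegative, so Taylor's formula on $|u|=1$ also bounds its gradient at zero. Its derivatives up to order $b$ are therefore bounded on the unit ball.

It follows that $f(y)\asymp f(x)$ and $\ell(y)\ge c\ell(x)$ whenever $|y-x|\le c\ell(x)$. Exchanging $x$ and $y$ gives $\ell(y)\asymp\ell(x)$ whenever $|y-x|\le c^2\ell(x)$.

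Partition $\{f>0\}$ into the maximal dyadic cubes $Q$ with side $l_Q\le c_1\inf_Q\ell$, where $c_1$ is small. Then $l_Q\le1$. On $3Q$ we have
$$
\ell\asymp l_Q,\qquad f\asymp\rho_Q,\qquad |D^jf|\le C\rho_Ql_Q^{-j}\quad(j\le2),
$$
where $\rho_Q$ is an integer power of two. Cubes meeting $3Q$ have comparable values of $l$ and $\rho$. Normalizing smooth cutoffs gives a partition of unity $(\chi_Q)$ on $\{f>0\}$, with bounded overlap, $\operatorname{supp}\chi_Q\subset2Q$ and $|D^j\chi_Q|\le C_jl_Q^{-j}$.

Put $N_Q=n\rho_Ql_Q^d\asymp nP(Q)$, and call $(\rho_Q,l_Q)$ the *type* of $Q$. There are $O(\log^2n)$ types with $\rho\ge1/n$. Their cubes lie in $B(0,C\log n)$.

**Lemma 4.** Let $U$ be the union of the cubes of one type $(\rho,l)$ with $\rho\ge1/n$, and let $N=n\rho l^d$. Then
$$
\rho|U|^{1/p}\lessapprox(N/n)^a. \tag{6}
$$

*Proof.* Put $w=(\rho/l^2)^{1/(\beta-2)}$, so that $cl\le w\le C$. We claim that $|U|\lessapprox l/w$. If $\ell=f^{1/\beta}$ somewhere in $U$, then $w\asymp l$ and the claim is immediate.

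Otherwise, every point of $U$ satisfies
$$
f\le C\rho,\qquad|\partial_v^kf|\ge\tau:=c\rho l^{-k} \tag{7}
$$
for some $2\le k\le b$ and some $v$ in a fixed finite set of unit vectors. Note that $\tau\ge c'w^{\beta-k}$.

Fix $k,v$ and a segment parallel to $v$ of length $c''w$, with $c''$ small. On this segment $\partial_v^kf$ is within $\tau/4$ of a polynomial $\pi$ of degree at most $b$. The set $\{|\pi|\ge3\tau/4\}$ contains all points of the segment satisfying (7). It consists of boundedly many intervals, on each of which $|\partial_v^kf|\ge\tau/2$.

The standard sublevel estimate [6] says that $|\phi^{(k)}|\ge\tau$ on an interval implies $|\{|\phi|\le\rho\}|\le C_k(\rho/\tau)^{1/k}$ there. Hence (7) holds on a subset of the segment of length at most $Cl$. Each line needs $C(\log n)/w$ segments, and Fubini's theorem proves the claim.

Finally,
$$
\rho^{1-a}l^{-da}(l/w)^{1/p}=(l/w)^{2+1/p-(d+2)a}\,w^{\beta-(\beta+d)a}\le C,
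$$
because both exponents are positive. This gives (6). ∎

On the cubes with $\rho_Q<1/n$ we have $f\le C\min(1/n,e^{-|x|})$. Together with (6), this shows that for $k\ge1$,
$$
\Big\|\sum_{N_Q\le k}f1_Q\Big\|_p+\sum_{N_Q\le k}P(Q)\lessapprox(k/n)^a. \tag{8}
$$

### 4.2 Random bandwidths with small bias

Fix a small $\eta>0$ and put
$$
M=\lceil n^\eta\rceil,\qquad k_t=M^{d+3}e^t,\qquad \tilde\rho=\sum_Q\rho_Q\chi_Q,\qquad H_t(y)=\Big(\frac{k_t}{n\tilde\rho(y)}\Big)^{1/d}.
$$
On $2Q$,
$$
H_t\asymp l_Q(k_t/N_Q)^{1/d},\qquad|D^j\log H_t|\le C_jl_Q^{-j}\quad(j\ge1). \tag{9}
$$
Call $Q$ *active* if $N_Q\ge k_0$. In that case let $t_Q$ be the largest multiple of $1/M$ with $k_{t_Q}\le N_Q$.

Take i.i.d. variables $T_i$ with density $\frac12e^{-t/2}$ on $[0,\infty)$, independent of the sample. If $X_i$ lies in an active cube $Q$, give it the provisional bandwidth $H_{T_i\wedge t_Q}(X_i)$. Give all other observations bandwidth one. By (8), their contribution has expected $L^p$ norm $\lessapprox(k_0/n)^a$.

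Write $G_x(y,t)=K_{H_t(y)}(x-y)$. The active observations contribute a function with mean
$$
\bar f=\int_0^\infty\tfrac12e^{-t/2}m_t\,dt,\qquad
m_t(x)=\sum_{Q\text{ active}}\int_QG_x(y,t\wedge t_Q)f(y)\,dy.
$$
We claim that $\|m_t-f\|_p\lessapprox(k_t/n)^a$, uniformly in $t$. Split $f=f^\sharp+f^\flat$, where
$$
f^\sharp=\sum_{N_Q\ge C_0k_t}f\chi_Q.
$$
For $C_0$ large, every cube on which $f^\sharp$ is not identically zero is active and has $t_Q\ge t$.

*The part $f^\flat$.* It lives on cubes with $N_Q\le Ck_t$, so (8) bounds its norm. On the active cubes among these, $H_{t\wedge t_Q}\asymp l_Q$. Each type therefore contributes at most $C\rho\,\omega_l*1_U$ to $m_t$. Young's inequality and (6) give the claimed bound.

*The part $f^\sharp$.* Let $F$ be the sum of its terms of one type. Put
$$
h=l(k_t/N)^{1/d},\qquad\Phi_u(y)=F(y)K_{H_t(y)/h}(u).
$$
Then $\Phi_{-u}=\Phi_u$ and $\int\Phi_u\,du=F$. The substitution $y=x-hu$ gives
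$$
\int G_x(y,t)F(y)\,dy-F(x)=\frac12\int\big[\Phi_u(x+hu)+\Phi_u(x-hu)-2\Phi_u(x)\big]\,du.
$$
By (9), $\|D^2\Phi_u\|_p\le C\rho l^{-2}|U|^{1/p}(1+|u|)^{-d-3}$. The displayed error thus has $L^p$ norm at most
$$
C\rho|U|^{1/p}(k_t/N)^{2/d}\lessapprox(k_t/n)^a,
$$
where we used (6), $k_t\le N$ and $a\le2/d$.

Summing over types proves the claim. Since $a<1/2$, integration in $t$ gives
$$
\|\bar f-f\|_p\lessapprox(k_0/n)^a. \tag{10}
$$

### 4.3 Cancelling the noise

Let $J_j=[j/M,(j+1)/M]$, and let $[t]_j$ be the point of $J_j$ nearest to $t$. For $y$ in an active cube $Q$,
$$
G_x(y,t\wedge t_Q)=G_x(y,t_Q)+\sum_{0\le j<Mt_Q}\Big[G_x(y,[t]_j)-G_x\big(y,\tfrac{j+1}M\big)\Big]. \tag{11}
$$

**The first term.** Its noise is $Z=\sum_QZ_Q$, where $Z_Q(x)=(P_n-P)[1_QG_x(\cdot,t_Q)]$. We have $N_Q\ge1$ and $H_{t_Q}\asymp l_Q$ on $Q$. Rosenthal's inequality gives
$$
(\mathbb E|Z_Q(x)|^p)^{1/p}\le C\frac{\sqrt{N_Q}}n\sup_{y\in Q}G_x(y,t_Q)\le C\rho_QN_Q^{-1/2}(\omega_{l_Q}*1_Q)(x).
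$$
By Minkowski's and Young's inequalities and (6),
$$
\mathbb E\|Z\|_p\le C\sum_{\text{active types}}\rho N^{-1/2}|U|^{1/p}\lessapprox n^{-a}. \tag{12}
$$

**The remaining terms.** We remove their noise by perturbing the $T_i$. The topological argument below is modelled on that of Bondarenko, Radchenko and Viazovska [4] for spherical designs.

For each active $Q$ and each $j<Mt_Q$, put $H=l_Q(k_{j/M}/N_Q)^{1/d}\le l_Q$. Divide $Q$ into equal cubes $R$ of side $\asymp H/M$. Then
$$
\mu:=nP(R)\asymp M^3e^{j/M}.
$$
There are at most $n$ such cubes for each $j$. So there are at most $CnM\log n\le n^2$ boxes $R\times J_j$ in all.

Fix a box and identify it affinely with $[0,1]^d\times[0,1]$. Fix an integer $m\ge4/\eta$. Let $\mathcal V$ be the space of polynomials $g(y,t)$ of degree less than $m$ with $g(y,1)=0$. Give it the Euclidean norm
$$
\|g\|^2=\int_{[0,1]^d\times[1/3,2/3]}(\partial_tg)^2.
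$$
Let $B$ be the set of indices with $X_i\in R$ and $T_i$ in the middle third of $J_j$. Then
$$
\nu:=\mathbb E|B|\asymp\mu e^{-j/(2M)}/M\asymp\sqrt{M\mu}.
$$
Define a linear functional on $\mathcal V$ by
$$
\Lambda(g)=\sum_i1_R(X_i)g(X_i,[T_i]_j)-n\,\mathbb E\big[1_R(X_1)g(X_1,[T_1]_j)\big].
$$
The density of $(X_1,T_1)$ varies by a bounded factor on the box. Apply Bernstein's inequality to $|B|$, to $\Lambda$ on a basis of $\mathcal V$, and to the entries of the quadratic form below. With probability at least $1-n^{-2}$, for all boxes at once,
$$
|B|\le2\nu,\qquad\|\Lambda\|\le C\sqrt{\mu\log n}=o(\nu),\qquad
\sum_{i\in B}(\partial_tg(X_i,T_i))^2\ge c\nu\|g\|^2\quad(g\in\mathcal V).
$$

Work on this event. For $v\in\mathcal V$ and $i\in B$, set $T_i(v)=T_i+\partial_tv(X_i,T_i)$, in the coordinates of the box. If $\|v\|\le\delta$ for a small constant $\delta$, these points stay inside the box. Define a continuous map $\Psi$ from this ball to $\mathcal V$ by
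$$
\langle\Psi(v),g\rangle=\Lambda(g)+\sum_{i\in B}\big[g(X_i,T_i(v))-g(X_i,T_i)\big].
$$
For $\|v\|=\delta$, Taylor's formula gives
$$
\langle\Psi(v),v\rangle\ge c\nu\delta^2-C\nu\delta^3-o(\nu)\delta>0,
$$
provided $\delta$ is small and $n$ is large. By Brouwer's theorem, $\Psi$ has a zero $v$. Replace $T_i$ by $T_i(v)$ for $i\in B$. The empirical average of $1_R(y)g(y,[t]_j)$ now equals its original expectation exactly, for every $g\in\mathcal V$.

Moving $T_i$ within $J_j$ changes neither $[T_i]_{j'}$ for $j'\ne j$ nor the first term of (11). We can therefore make these replacements in all boxes simultaneously.

By (9) and the chain rule, the derivatives of $G_x$ of order $m$, in the coordinates of the box, are bounded by $CM^{-m}\omega_H(x-y_R)$, where $y_R$ is the centre of $R$. Let $\pi$ be its Taylor polynomial of degree $m-1$. The bracket in (11) differs from $\pi(y,[t]_j)-\pi(y,1)$ by at most a constant times this bound, and $\pi(y,t)-\pi(y,1)$ belongs to $\mathcal V$.

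Since $H\ge cn^{-1/d}$, we have $\|\omega_H\|_p\le Cn$. The noise remaining from all the boxes thus has $L^p$ norm at most $Cn^3M^{-m}\le C/n$.

On the exceptional event take every bandwidth equal to one. Combining the last bound with (8), (10) and (12) gives
$$
\mathbb E\inf_{\mathbf h}\|f_{\mathbf h}-f\|_p\lessapprox M^{(d+3)a}n^{-a}.
$$
Apply this with a slightly larger admissible $a$ and a sufficiently small $\eta$. Proposition B follows. ∎

## 5. Lower bounds

In view of the classical lower bounds, only exponents below $1/2$ need proof. Fix $A\ge1$ with $\int_{|u|<A}K\ge1/2$.

### 5.1 A zero along a hyperplane

Let $d\ge3$. Fix a density $f_0\in C_c^\infty$ with $f_0=\kappa x_1^2$ on $B(0,1)$ and $f_0\le\kappa x_1^2$ everywhere, where $\kappa>0$. Let $S=\{z:z_1=0,\ |z|\le1/2\}$.

Consider any function $g=n^{-1}\sum_iK_{h_i}(\cdot-Y_i)$, with arbitrary centres $Y_i$, and put $\mathcal E=|g-f_0|$.

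**Lemma 5.** There are $\delta,c_0>0$ with the following property. Let $z\in S$ and $0<r\le1/2$. Suppose that $B(z,r)$ contains no $Y_i$, or that $r=c_0n^{-1/(d+2)}$. Then
$$
\int_{B(z,R)}\mathcal E\ge\delta R^{d+2}\quad\text{for some }R\ge r. \tag{13}
$$

*Proof.* Suppose (13) fails, with $\delta\le1$. Then $\int_{B(z,R)}g\le CR^{d+2}$ for all $R\ge r$. Put $\tau_i=h_i+|Y_i-z|$. The $i$-th kernel has at least half its mass in $B(z,A\tau_i)$, so
$$
\#\{i:\tau_i\le R\}\le CnR^{d+2}\qquad(R\ge r).
$$
Under either hypothesis, with $c_0$ small, every $\tau_i$ is therefore at least $r$. Summing over dyadic $R$ gives $n^{-1}\sum\tau_i^{-d-3}\le C/r$. Also, on $B(z,r/2)$,
$$
|\partial_1^3K_{h_i}(x-Y_i)|\le C(h_i+|x-Y_i|)^{-d-3}\le C\tau_i^{-d-3}.
$$

Every nonnegative unimodal function $k$ of one variable satisfies
$$
k(t)\le4k(0)+t^3\|k'''\|_{L^\infty[-2t,t]}\qquad(t>0).
$$
This is clear if $k(t)\le k(0)$. Otherwise $k(-2t)\le k(0)$ by unimodality, and it follows by bounding the third difference $k(t)-3k(0)+3k(-t)-k(-2t)$.

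Apply this to each kernel in the direction $e_1$. For $t\le r/8$ and $x\in B(z,t/4)$,
$$
g(x+te_1)\le4g(x)+Ct^3/r,\qquad\text{whereas}\qquad f_0(x+te_1)\ge4f_0(x)+\kappa t^2/4.
$$
Take $t$ to be a small constant multiple of $r$. Then $\mathcal E(x+te_1)+4\mathcal E(x)\ge cr^2$. Integration gives $\int_{B(z,r)}\mathcal E\ge cr^{d+2}$, with $c$ independent of $\delta$. This is a contradiction for small $\delta$. ∎

**Lower bound in Theorem 1.** Sample from $f_0$ and let $r=c_2\lambda^{1/(d+2)}$. There are at least $cr^{1-d}$ disjoint balls of radius $r$ centred in $S$. Each has the same probability $\pi=Cc_2^{d+2}\lambda$. For $c_2$ small, the expected number of empty balls is at least $cr^{1-d}(1-\pi)^n\to\infty$.

The emptiness events are pairwise negatively correlated, since $1-2\pi\le(1-\pi)^2$. By Chebyshev's inequality, some ball is empty with probability tending to one. On that event, (13) gives
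$$
\inf_{\mathbf h}\|f_{\mathbf h}-f_0\|_\infty\ge cr^2\ge c\lambda^{2/(d+2)}.
$$
This completes the proof of Theorem 1. ∎

**The exponent $(2+1/p)/(d+2)$.** Take $r=c_0n^{-1/(d+2)}$. Every $z\in S$ has a radius $R_z\ge r$ satisfying (13). These radii are bounded because $\int\mathcal E\le2$. By Hölder's inequality,
$$
\int_{B(z,R_z)}\mathcal E^p\ge cR_z^{d+2p}\ge cr^{2p+1}R_z^{d-1}.
$$
Vitali's covering lemma gives a disjoint subfamily of these balls whose fivefold enlargements cover the $(d-1)$-dimensional disc $S$. For that subfamily $\sum R_z^{d-1}\ge c$. Hence
$$
\|g-f_0\|_p\ge cn^{-(2+1/p)/(d+2)}. \tag{14}
$$
This bound is deterministic and allows arbitrary centres. It therefore also applies to the variable location and scale estimators of [15].

### 5.2 The bandwidths must be small

Let $f$ be bounded and supported in $B(0,R)$. For any density $g$,
$$
\|g-f\|_1=2\int(f-g)_+\le C\|g-f\|_p,
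$$
so it suffices to treat $p=1$.

Put $\psi(x)=\min(|x|^2,4R^2)$. For $|y|\le R$ and every $v$,
$$
\tfrac12[\psi(y+v)+\psi(y-v)]-\psi(y)\ge\min(|v|^2,R^2).
$$
Indeed, the left side equals $|v|^2$ if neither value is truncated, and is at least $2R^2-R^2$ otherwise. Since $K$ is even and nonnegative, it follows that $K_h*\psi(y)-\psi(y)\ge c\min(h^2,1)$. Averaging over the sample gives, for every $\mathbf h$,
$$
\frac cn\sum_i\min(h_i^2,1)\le C\|f_{\mathbf h}-f\|_1+(P-P_n)\psi. \tag{15}
$$

**The exponent $2/d$.** Let $s=c_3n^{-1/d}$. Suppose at least half the bandwidths are at most $s$. Then $f_{\mathbf h}$ has mass at least $1/4$ on $\bigcup_iB(X_i,As)$. For $c_3$ small, $f$ has mass at most $1/8$ there, so the $L^1$ error is at least $1/8$.

Otherwise the left side of (15) is at least $cs^2/2$. In both cases the error is at least $cn^{-2/d}-C|(P_n-P)\psi|$. Therefore
$$
\mathbb E\inf_{\mathbf h}\|f_{\mathbf h}-f\|_1\ge cn^{-2/d}-Cn^{-1/2}.
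$$
For $d\ge5$ the right side is of order $n^{-2/d}$. Together with (14), this completes the proof of Theorem 2. ∎

**Proof of Theorem 3.** Suppose $\mathbb E\|f_{\mathbf h}-f\|_1\le\epsilon:=c_4n^{-2/(d+4)}$. The constants below do not depend on $c_4$. Taking expectations in (15) and using Markov's inequality gives $\Pr(h_1\le s)\ge1/2$ for $s=C\sqrt\epsilon$.

Partition $\mathbb R^d$ into cubes $Q$ of side $s$, and put $\xi_{iQ}=\int_QK_{h_i}(x-X_i)\,dx\in[0,1]$. When $h_1\le s$, boundedly many cubes carry half the mass of the first kernel. Thus $\sum_Q\mathbb E\xi_{1Q}^2\ge c$.

Also $\sum_Q|\mathbb E\xi_{1Q}-P(Q)|\le\epsilon$. The cubes with $\mathbb E\xi_{1Q}>2P(Q)$ therefore contribute at most $2\epsilon$ to $\sum_Q\mathbb E\xi_{1Q}^2$. Only $O(s^{-d})$ other cubes contribute, and each has $\mathbb E\xi_{1Q}^2\le\mathbb E\xi_{1Q}\le Cs^d$. It follows that at least $cs^{-d}$ cubes have $\operatorname{Var}\xi_{1Q}\ge cs^d$.

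For such a cube let $W=\sum_i(\xi_{iQ}-\mathbb E\xi_{iQ})$. Then $\mathbb EW^2\ge cns^d\ge1$ and $\mathbb EW^4\le4(\mathbb EW^2)^2$. Hölder's inequality gives $\mathbb E|W|\ge c\sqrt{ns^d}$. Summing over these cubes,
$$
2\epsilon\ge\mathbb E\|f_{\mathbf h}-\mathbb Ef_{\mathbf h}\|_1\ge c(ns^d)^{-1/2}.
$$
This says that $c_4^{1+d/4}\ge c$, which is false for small $c_4$. ∎

## 6. Proof of Theorem 4

We show that a random choice between two bandwidths removes the local bias to every order. This is a linear version of Abramson's law.

The Fourier transform $\widehat K$ is smooth and even, and $1-\widehat K$ has positive definite Hessian at zero. For $A>1$ and small $\xi\ne0$, it follows that
$$
T(\xi):=\frac{1-\widehat K(\xi)}{\widehat K(A\xi)-\widehat K(\xi)}=-\frac1{A^2-1}+T_1(\xi),\qquad|D^jT_1(\xi)|\le C_{A,j}|\xi|^{2-j}.
$$
Let $\chi\in C_c^\infty$ be real, even and equal to one near zero. For small $\kappa>0$ define real functions $V,W$ by
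$$
\widehat V=\chi(\cdot/\kappa),\qquad\widehat W=T\widehat V.
$$
Split $T_1\widehat V$ smoothly into pieces supported where $|\xi|\asymp2^{-j}\kappa$. By rescaling and integration by parts, the $j$-th piece has inverse transform of $L^1$ norm at most $C_A4^{-j}\kappa^2$. Hence
$$
\|W\|_1\le C/(A^2-1)+C_A\kappa^2.
$$
Choose $A$ large and then $\kappa$ small, so that $\|W\|_1\le r/(8L)$. By construction, $(K_A-K)*W=V-K*V$.

Let $h=\lambda^{1/(2\beta+d)}$ and $u=r/8+W_h*f$. Then $0\le u\le r/4$. Since $K_{Ah}-K_h$ has integral zero,
$$
K_h*f+(K_{Ah}-K_h)*u-f=(V_h*f-f)-K_h*(V_h*f-f)=O(h^\beta) \tag{16}
$$
uniformly on $\mathbb R^d$.

Independently give each $X_i$ bandwidth $Ah$ with probability $\min(1,u(X_i)/f(X_i))$, and bandwidth $h$ otherwise. The mean of $f_{\mathbf h}$ is
$$
K_h*f+(K_{Ah}-K_h)*\min(u,f).
$$
The function $u-\min(u,f)$ vanishes on $\{f\ge r/4\}$. This set contains a neighbourhood of $\{f\ge r/2\}$ whose radius is uniform over $\Sigma_\beta$. By (16) and the rapid decay of $K$, the bias is $O(h^\beta)$ on $\{f\ge r/2\}$.

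Apply (4) to the two thinned samples. With probability at least $1-2n^{-3}$,
$$
\inf_{\mathbf h}\sup_{\{f\ge r/2\}}|f_{\mathbf h}-f|\le Ch^\beta+C(\lambda/h^d)^{1/2}\le C\lambda^{\beta/(2\beta+d)}. \tag{17}
$$

Finally, take the pilot (5) and let $\tilde D=\{\tilde f>3r/4\}$. Use the minimum-distance rule of Section 2, with the supremum taken over $\tilde D$. This rule does not involve $\beta$. Outside the exceptional event in (5),
$$
\{f\ge r\}\subset\tilde D\subset\{f\ge r/2\}.
$$
Inequality (2) on $\tilde D$, together with (5) and (17), proves the theorem. ∎
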